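# The global multiplicative anomaly of odd-class determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braverman proved that his symmetrized determinant of odd-class elliptic operators on a closed odd-dimensional manifold is multiplicative up to sign, provided the spectral cuts are joined by a suitable path. We remove this hypothesis and compute the square of the anomaly, for arbitrary cuts, as an index pairing with the orientation bundle. We determine the set of all anomalies on every manifold. In particular, multiplicativity up to sign holds unconditionally if and only if the manifold is orientable. We also prove that the reduced eta invariant of an even-order differential operator on an orientable odd-dimensional manifold is an integer, improving the known half-integrality.

## 1. Introduction

Let $M$ be a closed connected Riemannian manifold of dimension $n=2k+1$. A classical pseudodifferential operator of integer order is of *odd class* if its homogeneous symbol components satisfy $\sigma_j(x,-\xi)=(-1)^j\sigma_j(x,\xi)$. All differential operators are of odd class.

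An angle $\theta$ is *principal* for an elliptic operator $A$ if the ray $e^{i\theta}[0,\infty)$ avoids the eigenvalues of the principal symbol. It is an *Agmon angle* if the ray also avoids the spectrum of $A$. Powers $A^s_\theta$ and logarithms $\log_\theta A$ use arguments in $(\theta-2\pi,\theta)$.

For $A$ of odd class and order $m>0$, call $\theta$ *admissible* if $\theta$ and $\theta-m\pi$ are Agmon angles. Braverman [B] then defines a symmetrized determinant, which satisfies
$$\log\operatorname{Det}^{\rm sym}_\theta A=\tfrac12\big(\log\operatorname{Det}_\theta A+\log\operatorname{Det}_{\theta-m\pi}A\big).$$
Here $\operatorname{Det}_\theta$ is the $\zeta$-determinant. For even $m$ the two determinants agree.

An *admissible triple* consists of odd-class operators $A$, $B$ and $C=AB$ of positive orders on a bundle $E$, with admissible angles $\theta_A,\theta_B,\theta_C$. **No relation between the angles is assumed.** Its anomaly is
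$$F=\frac{\operatorname{Det}^{\rm sym}_{\theta_C}(AB)}{\operatorname{Det}^{\rm sym}_{\theta_A}A\cdot\operatorname{Det}^{\rm sym}_{\theta_B}B}.$$

### Previous results

The best earlier results known to me are the following.

1. Kontsevich and Vishik [KV1, §4], [KV2, §7] proved $F=1$ for operators close to positive ones. They also constructed a multivalued determinant on the odd class, whose monodromy consists of roots of unity of $2$-power order.
2. Braverman [B, Theorem 5.1] proved $F=\pm1$ if there is a continuous path $\alpha(u)$, $0\le u\le1$, from $\theta_B$ to $\theta_C$ such that $\alpha(u)$ is principal for $A^u_{\theta_A}B$. This hypothesis is needed to apply the local anomaly formulas of [KV1] and [O]; see also [OP].
3. The monodromy is closely related to Gilkey's problem [G] on the fractional part of $\bar\eta(D)=\frac12(\eta(D)+\dim\ker D)$ for self-adjoint $D$ of even order. Savin, Schulze and Sternin [SSS] expressed it as an index modulo a power of $2$, and proved $\bar\eta\in\frac12\mathbb Z$ for orientable $M$.
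4. Savin and Sternin [SS] identified the fractional part of $2\bar\eta$ with a linking number with the orientation bundle. This gives $\bar\eta\in2^{-k-1}\mathbb Z$. They also found the first non-integral examples.

### New results

Write $V=T^*M$, $S=S^*M$, $P=S/\{\pm1\}$ and $\Lambda=\det V$. We use complex $K$-theory with compact supports, graded modulo $2$. Let $\partial:K^j(S)\to K^{j+1}(V)$ be the coboundary, and let $\operatorname{ind}:K^0(V;\mathbb Q/\mathbb Z)\to\mathbb Q/\mathbb Z$ be the index map.

There is a map $\phi:M\to\mathbb{RP}^{2k}$ that pulls the Hopf line bundle $H$ back to $\Lambda$ (see §3). The Bockstein homomorphism
$$\beta:K^1(\mathbb{RP}^{2k};\mathbb Q/\mathbb Z)\longrightarrow\widetilde K^0(\mathbb{RP}^{2k})=\mathbb Z/2^k$$
is an isomorphism. Put
$$\lambda_M=\phi^*\beta^{-1}(1-H_{\mathbb C})\in K^1(M;\mathbb Q/\mathbb Z),$$
and let $r(M)$ be the order of $\lambda_M$.

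**Proposition 1.1.** *The number $r(M)$ divides $2^k$, and $r(M)=1$ if and only if $M$ is orientable. For $0\le j\le k$ one has $r(\mathbb{RP}^{2j}\times S^{2k-2j+1})=2^j$.*

Let $a,b,c$ be the principal symbols of an admissible triple, restricted to $S$. Then
$$\omega_t=a^t_{\theta_A}\,b^t_{\theta_B}\,c^{-t}_{\theta_C},\qquad0\le t\le1,$$
is a loop of bundle automorphisms. It defines a class $[\omega]\in K^{-2}(S)=K^0(S)$.

**Theorem A.** *For every admissible triple,*
$$F^2=\exp\Big(2\pi i\,\varepsilon\,\operatorname{ind}\big(\partial[\omega]\cdot\lambda_M\big)\Big).$$
*Here $\varepsilon=\pm1$ is a universal sign, fixed by the sign conventions of $K$-theory.*

Under Braverman's hypothesis, the loops $t\mapsto a^{ut}b^t(a^ub)^{-t}_{\alpha(u)}$ contract $\omega$. So Theorem A contains his theorem.

**Theorem B.** *The anomalies of admissible triples on $M$, over all bundles $E$, are exactly the $2r(M)$-th roots of unity. Each is attained by first-order self-adjoint operators $A,B$ with commuting principal symbols and $\theta_A=\theta_B=\theta_C$. Each is attained up to sign by differential operators. In particular:*

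1. *If $M$ is orientable, then $F=\pm1$ for every admissible triple.*
2. *If $M$ is not orientable, then $F=i$ occurs.*
3. *Always $F^{2^{k+1}}=1$, and this exponent is optimal in every dimension.*

Let $\operatorname{TR}$ denote the Kontsevich–Vishik trace on the odd class.

**Theorem C.** *Put $N=1$ if $M$ is orientable, and $N=2^k$ otherwise.*

1. *If $A$ and $B$ have even orders, then $F^N=1$. Thus on an orientable manifold the ordinary $\zeta$-determinant of even-order odd-class operators is exactly multiplicative, for arbitrary Agmon angles.*
2. *Every odd-class idempotent $\Pi$ of order $0$ satisfies $N\operatorname{TR}\Pi\in\mathbb Z$.*
3. *Every self-adjoint elliptic odd-class operator $D$ of positive even order satisfies $N\bar\eta(D)\in\mathbb Z$.*

*Conversely, every $r(M)$-th root of unity occurs in (1), and every element of $r(M)^{-1}\mathbb Z/\mathbb Z$ occurs in (2) and (3). Hence each statement with $N=1$ characterizes orientability, and the bound $2^k$ is optimal.*

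Taking for $B$ an invertible Laplacian and changing only $\theta_A$ gives a further consequence. On an orientable manifold, $\operatorname{Det}^{\rm sym}_\theta A$ is independent of $\theta$ up to sign, and exactly independent of $\theta$ for even order. This removes the spectral hypothesis of [B, Proposition 4.7] on such manifolds.

The proof first writes $F$ as the monodromy of an explicit loop of operators (§2). The monodromy is an index modulo $q$ (§4); this step adapts an idea of [SSS]. We compute that index in $\mathbb Z/2$-equivariant $K$-theory (§5). The relevance of $K^1_{\mathbb Z/2}(T^*M)$ was noticed in [SSS], and our description of this group is in the spirit of Karoubi [Kar]. The new point is a factorization through a class of the orientation bundle, which avoids the factor of $2$ lost in [SSS] and [SS].

## 2. The anomaly as a monodromy

### 2.1. Facts used

For a weight $Q$, let $\operatorname{Tr}^QL$ be the finite part of $\operatorname{Tr}(LQ^s)$ at $s=0$. All our weights have positive spectrum, and we use the cut $\pi$ for them.

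**(F1)** [KV1, §4], [Pa]. On classical odd-class operators, $\operatorname{TR}=\operatorname{Tr}^Q$ for every positive definite elliptic odd-class $Q$ of positive order. This functional is a trace and is continuous on operators of fixed order. It vanishes on differential operators and is the usual trace on smoothing operators. The noncommutative residue $\operatorname{Res}$ vanishes on the odd class.

**(F2)** [B, §3 and Definition 4.2]. The functional $\operatorname{TR}$ extends to a linear functional $\operatorname{Tr}^{\rm sym}$ on odd-class logarithmic operators, and
$$\log\operatorname{Det}^{\rm sym}_\theta A=\tfrac12\operatorname{Tr}^{\rm sym}(\log_\theta A+\log_{\theta-m\pi}A).$$

**(F3)** [O, Lemma 0.1], [B, Proposition 3.5]. Suppose that $Q_1,Q_2$ have order $2$, and that the symbol of $L$ is $m\log|\xi|$ plus a classical symbol. Then
$$\operatorname{Tr}^{Q_1}L-\operatorname{Tr}^{Q_2}L=\tfrac12\operatorname{Res}\Big[\big(\tfrac m4(\log Q_1+\log Q_2)-L\big)(\log Q_1-\log Q_2)\Big].$$

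Extending Braverman's notion of an odd pair, we say that classical operators $(X,X')$ of order $z$ form a *pair* if
$$\sigma_{z-j}(X)(x,-\xi)=e^{i\pi(z-j)}\sigma_{z-j}(X')(x,\xi)\qquad(j\ge0).$$
By the composition formula, products of pairs are pairs, and so are inverses of invertible elliptic pairs. If $z\in\mathbb Z$, then $X+X'$ is of odd class, so $\operatorname{Res}X+\operatorname{Res}X'=0$.

**(F4)** [B, Lemma 2.7]. If $\theta$ is admissible for an operator $A$ of order $m$, then $(A^s_\theta,A^s_{\theta-m\pi})$ is a pair for all $s\in\mathbb C$.

We also use the standard holomorphic dependence of complex powers on the exponent. In particular, a product of powers with constant total order $0$ can be differentiated within classical operators of order $0$.

Fix a Hermitian metric and a connection $\nabla$ on $E$. Put $T=(\nabla,1)$ and $\Delta=T^*T=\nabla^*\nabla+1$. By (F4), $(\Delta^s,e^{-2\pi is}\Delta^s)$ is a pair.

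### 2.2. Conjugation invariance

**Lemma 2.1.** *Let $\theta$ be admissible for an operator $B$ of order $m$. Put $L=\log_\theta B$ and $L'=\log_{\theta-m\pi}B$. For every pair $(X,X')$ of invertible elliptic operators,*
$$\operatorname{Tr}^\Delta(XLX^{-1}-L)+\operatorname{Tr}^\Delta(X'L'X'^{-1}-L')=0.$$

*Proof.* Put
$$Y=X^{-1}(\log\Delta)X-\log\Delta,\qquad Y'=X'^{-1}(\log\Delta)X'-\log\Delta,$$
$$Z=L-\tfrac m2\log\Delta,\qquad Z'=L'+i\pi m-\tfrac m2\log\Delta.$$
Differentiate at $s=0$ the order-zero pairs
$$\big(X^{-1}\Delta^sX\Delta^{-s},\ X'^{-1}\Delta^sX'\Delta^{-s}\big),\qquad\big(B_\theta^s\Delta^{-ms/2},\ e^{i\pi ms}B^s_{\theta-m\pi}\Delta^{-ms/2}\big).$$
This shows that $(Y,Y')$ and $(Z,Z')$ are pairs of order $0$.

Cyclicity of the ordinary trace for $\operatorname{Re}s\ll0$ gives $\operatorname{Tr}^\Delta(XLX^{-1})=\operatorname{Tr}^{X^{-1}\Delta X}L$. So (F3) yields
$$\operatorname{Tr}^\Delta(XLX^{-1}-L)=\tfrac12\operatorname{Res}\big[(\tfrac m4Y-Z)Y\big].$$
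Adding the scalar $i\pi m$ to $L'$ does not change $X'L'X'^{-1}-L'$. Hence the same formula holds with primes. The two operators under $\operatorname{Res}$ form a pair of order $0$, so their residues cancel. ∎

### 2.3. The loop of a triple

By an *odd-class loop* we mean a piecewise smooth path $U_t$ of invertible elliptic odd-class operators of order $0$ with $U_0=U_1=1$. Its monodromy is
$$\mu(U)=\frac1{2\pi i}\int_0^1\operatorname{TR}(\dot U_tU_t^{-1})\,dt.$$
Its principal symbol is even in $\xi$, and so defines a class $[\sigma U]\in K^{-2}(P)=K^0(P)$.

Let $p:S\to P$ be the double cover. Let $p_!$ be the transfer, which is induced by the direct image of vector bundles.

**Proposition 2.2.** *For every admissible triple there is an odd-class loop $\widehat U$ with*
$$F=e^{-\pi i\mu(\widehat U)},\qquad[\sigma\widehat U]=p_![\omega].$$
*If $A$ and $B$ have even orders, there is also an odd-class loop $U$ with $F=e^{-2\pi i\mu(U)}$.*

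*Proof.* Put
$$U_t=A^t_{\theta_A}B^t_{\theta_B}C^{-t}_{\theta_C}.$$
Define $U'_t$ in the same way, replacing each angle $\theta$ by $\theta-m\pi$, where $m$ is the order of the corresponding operator. Both paths are loops of invertible operators of order $0$, and $(U_t,U'_t)$ is a pair. Therefore
$$\Omega_t=\dot U_tU_t^{-1}+\dot U'_tU_t'^{-1}$$
is classical and of odd class.

Let $L_A,L_B,L_C$ be the three logarithms. Then
$$\dot U_tU_t^{-1}=L_A+A^tL_BA^{-t}-U_tL_CU_t^{-1},$$
and likewise with primes. Two applications of Lemma 2.1 give $\operatorname{TR}\Omega_t=\operatorname{TR}\Omega_0$. By (F2),
$$\operatorname{TR}\Omega_t=2\big(\log\operatorname{Det}^{\rm sym}A+\log\operatorname{Det}^{\rm sym}B-\log\operatorname{Det}^{\rm sym}C\big).\tag{2.1}$$

Suppose that the orders are even. Changing $\theta$ to $\theta-m\pi$ then multiplies a $t$-th power by $e^{-im\pi t}$. These factors cancel in $U'_t$, so $U'=U$ is an odd-class loop. The last assertion now follows from (2.1).

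In general, put $R=T\Delta^{-1/2}$. Then $R^*R=1$, and both $(R,-R)$ and $(R^*,-R^*)$ are pairs. Consequently
$$J=\frac1{\sqrt2}\binom1R,\qquad J'=\frac1{\sqrt2}\binom1{-R}$$
are isometries with orthogonal ranges, and $(J,J')$ and $(J^*,J'^*)$ are pairs. It follows that
$$\widehat U_t=1+J(U_t-1)J^*+J'(U'_t-1)J'^*$$
is an odd-class loop.

The diagonal blocks of $(\partial_t\widehat U_t)\widehat U_t^{-1}$ are $\frac12\Omega_t$ and $\frac12R\Omega_tR^*$. The operators $T$, $T^*$ and $\Delta^{-1/2}\Omega_t\Delta^{-1/2}$ are of odd class, so
$$\operatorname{TR}(R\Omega_tR^*)=\operatorname{TR}(\Delta^{-1/2}\Omega_t\Delta^{-1/2}T^*T)=\operatorname{Tr}^\Delta(\Delta^{-1/2}\Omega_t\Delta^{1/2})=\operatorname{TR}\Omega_t.$$
Thus $2\pi i\,\mu(\widehat U)$ equals (2.1), which proves $F=e^{-\pi i\mu(\widehat U)}$.

Finally, let $j$ be the principal symbol of $J$. The map $j(\xi)\oplus j(-\xi)$ embeds the direct image of $E\to S$ as a subbundle over $P$. The symbol of $\widehat U_t$ is $\omega_t(\xi)\oplus\omega_t(-\xi)$ on this subbundle, and is the identity on its orthogonal complement. Its class is therefore $p_![\omega]$. ∎

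## 3. Topological preliminaries

In $K$-theoretic identities below, $\pm$ denotes a sign depending only on conventions and degrees.

Let $\mathbb M_q=S^1\cup_qe^2$ be the Moore space. As in [APS, §5], put
$$K^j(X;\mathbb Z/q)=\widetilde K^j(X^+\wedge\mathbb M_q),\qquad K^j(X;\mathbb Q/\mathbb Z)=\varinjlim_qK^j(X;\mathbb Z/q).$$
The Bockstein homomorphism $\beta$ is restriction to $S^1\subset\mathbb M_q$. It fits into the exact sequence
$$K^j(X)\otimes\mathbb Q\to K^j(X;\mathbb Q/\mathbb Z)\xrightarrow{\ \beta\ }K^{j+1}(X)\to K^{j+1}(X)\otimes\mathbb Q.$$
The map $\operatorname{ind}$ is induced by the index of elliptic families parametrized by $\mathbb M_q$ [AS]. That index lies in $\widetilde K^0(\mathbb M_q)\cong q^{-1}\mathbb Z/\mathbb Z$.

We use three further known facts.

**(F5)** [At1, §2.7]. The group $\widetilde K^0(\mathbb{RP}^m)$ is cyclic of order $2^{\lfloor m/2\rfloor}$, generated by $1-H_{\mathbb C}$.

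**(F6)** The pairing $(y,\lambda)\mapsto\operatorname{ind}(y\cdot\lambda)$ identifies $K^1(M;\mathbb Q/\mathbb Z)$ with $\operatorname{Hom}(K^1(V),\mathbb Q/\mathbb Z)$. This is Poincaré duality $K^1(T^*M)\cong K_1(M)$ combined with universal coefficients; see also [SS, §2]. In particular,
$$\{\operatorname{ind}(y\cdot\lambda_M):y\in K^1(V)\}=r(M)^{-1}\mathbb Z/\mathbb Z.\tag{3.1}$$

**(F7)** Equivariant Thom isomorphism [At2], [Kas, §5]. Let $G$ be a compact group. Suppose a real $G$-bundle of even rank has a $G$-equivariant graded bundle of irreducible complex Clifford modules. Then multiplication by the associated Thom class is an isomorphism in $K_G$-theory. This applies in particular to complex $G$-bundles.

The next identity is standard; compare [SS, §3].

**Lemma 3.1.** *For classes $u,v$ with $\mathbb Q/\mathbb Z$ coefficients, the external products satisfy $u\times\beta v=\pm\,\beta u\times v$.*

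*Proof.* Represent $u$ and $v$ with $\mathbb Z/q$ coefficients. The two products are pull-backs of $u\times v$ along two maps $\Sigma\mathbb M_q\to\mathbb M_q\wedge\mathbb M_q$. After a sign is adjusted, these maps agree on the bottom cell. Their stable difference therefore factors through the top cell.

So the difference of the products is the reduction of an integral class. That class is torsion, because it is a pull-back of $u\times v$. The reduction of a torsion class vanishes with $\mathbb Q/\mathbb Z$ coefficients. ∎

**Existence of $\phi$.** Both $V$ and $\Lambda^{\oplus n}$ have rank $n$ and first Stiefel–Whitney class $w_1(M)$. For each of them, the only obstruction to a nowhere vanishing section is the Euler class in $H^n(M;\mathbb Z^{\rm or})\cong\mathbb Z$. This class is killed by $2$ because $n$ is odd, so it is zero.

A nowhere vanishing section of $\Lambda^{\oplus n}$ gives $\phi:M\to\mathbb{RP}^{n-1}$ with $\phi^*H\cong\Lambda$. Any two such maps become homotopic in a large even-dimensional projective space, so $\lambda_M$ does not depend on $\phi$.

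A nowhere vanishing section of $V$ gives a section $s$ of the projection $\pi:P\to M$. It also shows that $\partial:K^0(S)\to K^1(V)$ is onto.

**Proof of Proposition 1.1.** By (F5), $r(M)$ divides $2^k$. If $M$ is orientable, we can take $\phi$ constant, and then $\lambda_M=0$.

Otherwise $k\ge1$, and there is a loop $\gamma$ in $M$ such that $\phi\gamma$ is homotopic to $\mathbb{RP}^1\subset\mathbb{RP}^2\subset\mathbb{RP}^{2k}$. The class $\beta^{-1}(1-H_{\mathbb C})$ is nonzero on $\mathbb{RP}^2$ by (F5). It remains nonzero on $\mathbb{RP}^1$, because $K^1(\mathbb R^2;\mathbb Q/\mathbb Z)=0$. Hence $\gamma^*\lambda_M\ne0$.

For the product manifold, take $\phi$ to be the projection onto its retract $\mathbb{RP}^{2j}\subset\mathbb{RP}^{2k}$ and apply (F5). ∎

## 4. The monodromy is an index modulo $q$

The fibre $\mathbb{RP}^{2k}$ of $\pi$ is rationally acyclic, so $\pi^*$ is a rational isomorphism in $K$-theory. Thus $x-\pi^*s^*x$ is torsion for every $x\in K^0(P)$. We can therefore choose
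$$\tilde x\in K^1(P;\mathbb Q/\mathbb Z)\quad\text{with}\quad\beta\tilde x=x-\pi^*s^*x.\tag{4.1}$$

**Lemma 4.1.** *If $U$ is an odd-class loop and $x=[\sigma U]$, then*
$$\mu(U)\equiv\pm\operatorname{ind}(\partial p^*\tilde x)\pmod{\mathbb Z}.$$

*Proof.* Extending $U$ by the identity, we may assume that it acts on a trivial bundle of arbitrarily large rank $d$. Let $\mathcal A$ be the algebra of odd-class operators of order $0$ on this bundle, and let $\overline{\mathcal A}$ be its norm closure on $L^2$. The principal symbol gives an exact sequence
$$0\to\mathcal K\to\overline{\mathcal A}\to M_d(C(P))\to0,$$
where $\mathcal K$ is the ideal of compact operators.

Since $\operatorname{TR}$ is a trace, the form $\operatorname{TR}(dU\,U^{-1})$ is closed, and $\mu$ is additive under products of loops. An element of $\mathcal A$ that is invertible on $L^2$ is elliptic, and its inverse lies in $\mathcal A$ by the parametrix construction. Piecewise linear approximation therefore extends $\mu$ to a homomorphism $\pi_1(\overline{\mathcal A}^\times)\to\mathbb C$.

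By (F1), $\mu$ vanishes on loops of bundle automorphisms. Dividing $U_t$ by the bundle automorphism $s^*\sigma(U_t)$, we may assume that $x=\beta\tilde x$. For suitable $q$ and $d$, represent $\tilde x$ by a based map
$$u:\mathbb M_q\to GL_d(C(P)).$$
By homotopy extension we may assume that $u|_{S^1}=\sigma U$.

Pull $u$ back to the disc $\mathbb D$ by the characteristic map of the $2$-cell. The symbol map is a fibration on groups of invertible elements. So the pulled-back family lifts to invertible operators $\Gamma_z\in\overline{\mathcal A}$, $z\in\mathbb D$, with $\Gamma_1=1$. Regard $U$ as a function on the unit circle. On $\partial\mathbb D$ we have
$$U(z^q)=(1+R_z)\Gamma_z,\qquad R_z\in\mathcal K.$$

The fundamental group of the invertible elements of $1+\mathcal K$ is $\mathbb Z$. It is generated by $1+(z-1)\Pi_0$, where $\Pi_0$ is a smoothing projection of rank one. This generator has monodromy $1$. Let $w\in\mathbb Z$ be the class of the loop $1+R_z$. Since $\Gamma|_{\partial\mathbb D}$ is contractible,
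$$q\,\mu(U)=w.$$

Extend $R_z$ to a family of compact operators on $\mathbb D$. Then $(1+R_z)\Gamma_z$ descends to a Fredholm family on $\mathbb M_q$ with symbol $u$, and this family is invertible over $S^1$. Its index in $K^0(\mathbb M_q,S^1)=K^0(\mathbb D,\partial\mathbb D)$ equals the index of $1+R_z$, which is $w$ times the Bott generator. Its symbol class is $\pm\partial p^*\tilde x$. Hence $\operatorname{ind}(\partial p^*\tilde x)=\pm w/q$. ∎

## 5. Computation of the monodromy

Let $G=\mathbb Z/2$, with sign character $\chi$. A superscript $-$ on a real vector bundle means that $G$ acts by $-1$ on its fibres. Without the superscript, the action is trivial. Products of classes on two bundles over $M$ are restricted to their Whitney sum.

Let $f:K_G\to K$ be the forgetful map. Let $\operatorname{tr}:K\to K_G$ be induction, given on bundles by $\mathcal E\mapsto\mathcal E\oplus g^*\mathcal E$, where $g$ generates $G$. Both maps commute with restrictions and coboundaries, and $\operatorname{tr}(y\cdot f(z))=\operatorname{tr}(y)\cdot z$. Under the identification $K_G(S)=K(P)$, they become $p^*$ and $p_!$.

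Put $W=V\oplus\Lambda$. This bundle is oriented and has even rank $2l$, where $l=k+1$. Define
$$e=\big[\mathbb C\xrightarrow{\ v\ }\Lambda_{\mathbb C}\otimes\chi\big]\in K^0_G(\Lambda^-),\qquad\bar e=f(e)\in K^0(\Lambda),$$
where $v$ is the tautological section.

**Proposition 5.1.** *With coefficients in $\mathbb Z$ or $\mathbb Q/\mathbb Z$, there are an isomorphism and a homomorphism*
$$\Phi:K^j(V)\to K^j(W\oplus\Lambda),\qquad\kappa:K^j(P)\to K^{j+1}(W).$$
*They commute with $\beta$ up to sign, and $\Phi$ commutes with multiplication by classes on $M$. Moreover $\kappa\pi^*=0$, and*
$$\Phi(\partial p^*x)=\kappa(x)\cdot\bar e,\tag{5.1}$$
$$\kappa(p_!w)=(\Phi\partial w)|_W.\tag{5.2}$$

*Proof.* Every step below is natural with respect to an additional parameter space with trivial action. So the proof covers coefficients as well.

*Step 1: the bundle $W^-\oplus W$ has an equivariant Thom class.* On the graded bundle $\bigwedge^*W_{\mathbb C}$, put
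$$c(u)=u\wedge{}+\iota_u,\qquad\hat c(v)=i(v\wedge{}-\iota_v).$$
The operators $c(u)+\hat c(v)$ make it an irreducible Clifford module for $W\oplus W$. For an oriented orthonormal frame of $W$, put
$$\tau=i^lc(e_1)\cdots c(e_{2l}).$$
This is a globally defined unitary involution that preserves the grading. It anticommutes with every $c(u)$ and commutes with every $\hat c(v)$. Letting $g$ act by $\tau$, we obtain the structure required in (F7).

*Step 2: definition of $\Phi$.* Reordering summands gives an isomorphism of $G$-bundles
$$V^-\oplus\big((\Lambda^-\oplus W)\otimes\mathbb C\big)\ \cong\ (W\oplus\Lambda^-)\oplus(W^-\oplus W).$$
Compose the complex Thom isomorphism on the left with the inverse of the Thom isomorphism from Step 1 on the right. This gives an isomorphism
$$\Phi_G:K^j_G(V^-)\to K^j_G(W\oplus\Lambda^-).$$
The same Thom classes, with the action forgotten, define $\Phi$. By construction, $f\Phi_G=\Phi f$ and $\Phi_G\operatorname{tr}=\operatorname{tr}\Phi$.

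*Step 3: multiplication by $e$ is an isomorphism $K^j(W)\to K^j_G(W\oplus\Lambda^-)$.* Regard $W\oplus\Lambda^-$ as a line bundle over $W$. The action on its sphere bundle is free, with quotient $W$. The exact sequence of the disc and sphere bundles therefore reads
$$\cdots\to K^j_G(W\oplus\Lambda^-)\to K^j(W)\oplus K^j(W)\chi\to K^j(W)\to\cdots.$$
The last map is $z_0+z_1\chi\mapsto z_0+z_1\Lambda_{\mathbb C}$, and it is onto in every degree. So restriction to $W$ is injective, with image $K^j(W)(1-\Lambda_{\mathbb C}\chi)$. The claim follows because $(z\cdot e)|_W=z(1-\Lambda_{\mathbb C}\chi)$.

*Step 4: definition of $\kappa$.* Let $\partial_G:K^j(P)=K^j_G(S)\to K_G^{j+1}(V^-)$ be the equivariant coboundary. Define $\kappa$ by
$$\Phi_G\partial_Gx=\kappa(x)\cdot e.$$
Classes pulled back from $M$ extend over the disc bundle, so $\kappa\pi^*=0$. Applying $f$ to the definition gives (5.1).

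For $x=p_!w$, the left side of the definition is $\operatorname{tr}(\Phi\partial w)$. Restricting to $W$ gives
$$(1+\chi)\,(\Phi\partial w)|_W=\kappa(p_!w)\,(1-\Lambda_{\mathbb C}\chi).$$
Comparing the coefficients of the trivial character proves (5.2). ∎

The class $\bar e$ is pulled back from the analogous class on the total space of $H\to\mathbb{RP}^{2k}$. That total space is $\mathbb{RP}^{2k+1}$ minus a point. So $K^0(H)=\mathbb Z/2^k$ by (F5), and $2^k\bar e=0$. If $M$ is orientable, $\bar e$ is pulled back from $K^0(\mathbb R)=0$. With $N$ as in Theorem C, in both cases
$$N\bar e=0.\tag{5.3}$$

Choose a $\beta$-preimage of the class on $H$, and pull it back to a class $\tilde e\in K^1(\Lambda;\mathbb Q/\mathbb Z)$. The restriction of that preimage to the zero section $\mathbb{RP}^{2k}$ has Bockstein $1-H_{\mathbb C}$. Hence
$$\beta\tilde e=\bar e,\qquad\tilde e|_M=\lambda_M.\tag{5.4}$$

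**Theorem 5.2.** *Let $U$ be an odd-class loop, and let $x=[\sigma U]$. Then:*

1. *$N\mu(U)\in\mathbb Z$.*
2. *$\mu(U)\equiv\pm\operatorname{ind}\Phi^{-1}(\kappa(x)\cdot\tilde e)\pmod{\mathbb Z}$.*
3. *If $x=p_!w$, then $\mu(U)\equiv\pm\operatorname{ind}(\partial w\cdot\lambda_M)\pmod{\mathbb Z}$.*

*Proof.* Lemma 4.1 and (5.1) give
$$\mu(U)\equiv\pm\operatorname{ind}\Phi^{-1}\big(\kappa(\tilde x)\cdot\bar e\big).$$
Part (1) follows from (5.3).

By (4.1) and $\kappa\pi^*=0$, we have $\beta\kappa(\tilde x)=\pm\kappa(x)$. Lemma 3.1 then gives
$$\kappa(\tilde x)\cdot\bar e=\kappa(\tilde x)\cdot\beta\tilde e=\pm\,\kappa(x)\cdot\tilde e.$$
This proves (2).

For (3), put $y=\Phi\partial w$, and consider the class $y\cdot\tilde e$ on $(W\oplus\Lambda)\oplus\Lambda$. The proper maps
$$W\oplus\Lambda\to W\oplus\Lambda\oplus\Lambda,\qquad(u,v)\mapsto(u,\,v\sin t,\,v\cos t),$$
all give the same pull-back. Comparing $t=0$ with $t=\pi/2$ yields $y|_W\cdot\tilde e=y\cdot\tilde e|_M$. By (5.2) and (5.4), this says
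$$\kappa(p_!w)\cdot\tilde e=\Phi(\partial w\cdot\lambda_M).$$
Now apply (2). ∎

## 6. Proofs of the main theorems

### Proof of Theorem A

By Proposition 2.2, $F^2=e^{-2\pi i\mu(\widehat U)}$ and $[\sigma\widehat U]=p_![\omega]$. Apply Theorem 5.2(3). ∎

### Proof of Theorem B

Theorem A gives $F^{2r(M)}=1$. We must show that every such root of unity occurs.

*Every value of $F^2$ occurs.* The map $\partial$ is onto and kills trivial bundles. So every element of $K^1(V)$ has the form $\partial[\mathcal E]$ for a smooth vector bundle $\mathcal E$ over $S$.

Take $E=\bigwedge^*V\otimes\mathbb C^d$ and $a(\xi)=\xi\wedge{}+\iota_\xi$. On $S$, this is a self-adjoint involution that is odd in $\xi$. For large $d$, the bundle $\mathcal E$ embeds in the $(-1)$-eigenbundle of $a$. Let $\varpi(\xi)$ be the orthogonal projection onto its image.

The range of $\varpi(-\xi)$ lies in the $(+1)$-eigenspace of $a(\xi)$. Hence
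$$h(\xi)=\varpi(\xi)+\varpi(-\xi)$$
is an even projection commuting with $a$. Its range has class $p_![\mathcal E]$ in $K^0(P)$.

Put $b=a(2h-1)$. This is an odd self-adjoint involution commuting with $a$, and $c=ab=2h-1$. The joint $(-1,-1)$-eigenbundle of $a$ and $b$ is exactly $\mathcal E$. For any cut $\theta\in(0,\pi)$ we have $1^t_\theta=1$ and $(-1)^t_\theta=e^{-i\pi t}$. Checking the four joint eigenspaces gives
$$\omega_t=e^{-2\pi it\varpi},\qquad[\omega]=\pm[\mathcal E].$$

Choose self-adjoint odd-class operators $A,B$ of order one with principal symbols $a,b$. Add real constants to make them invertible. All but countably many $\theta\in(0,\pi)$ are then admissible for $A$, $B$ and $AB$. By Theorem A and (3.1), $F^2$ runs through all $r(M)$-th roots of unity as $\mathcal E$ varies.

*Differential operators suffice for $F^2$.* Approximate $a$ and $b$ uniformly on $S$ by fibrewise polynomials, using the Stone–Weierstrass theorem. Take odd Hermitian parts, and make them homogeneous by inserting powers of $|\xi|^2$. For a close enough approximation, the angles near $\pi/2$ remain principal and $[\omega]$ is unchanged. The same argument then applies to self-adjoint differential operators with these symbols.

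*Both signs occur.* Let $A_0$ be an invertible self-adjoint elliptic odd-class operator of order one. Let $\Pi_0$ be the orthogonal projection onto one eigenvector, and put $B_0=A_0(1-2\Pi_0)$. For $\theta\in(0,\pi)$,
$$\log_\theta A_0+\log_{\theta-\pi}A_0=\log A_0^2-2\pi i.$$
The same identity holds for $B_0$, and $B_0^2=A_0^2$. By (F2), both symmetrized determinants equal $(\operatorname{Det}A_0^2)^{1/2}$.

The operator $A_0B_0$ is $A_0^2$ with one eigenvalue negated, so this triple has $F=-1$. Taking a direct sum with it changes the sign of any of the first-order examples above.

Statements (1)–(3) now follow from Proposition 1.1. ∎

### Proof of Theorem C

Part (1) follows from the last assertion of Proposition 2.2 and Theorem 5.2(1).

For (2), apply Theorem 5.2(1) to the loop $1+(e^{2\pi it}-1)\Pi$. Its monodromy is $\operatorname{TR}\Pi$.

For (3), add to $D$ the orthogonal projection onto its kernel. This does not change $\bar\eta$, so we may assume that $D$ is invertible. Its positive spectral projection is
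$$\Pi_+=\frac1{2\pi i}\big(\log_{\pi/2}D-\log_{-\pi/2}D\big).$$
It is of odd class, because logarithms of even-order odd-class operators are of odd class [B, Lemma 2.13]. By (F1),
$$\eta(D)=\operatorname{Tr}^{D^2}(2\Pi_+-1)=2\operatorname{TR}\Pi_+.$$
So $\bar\eta(D)=\operatorname{TR}\Pi_+$, and (3) follows from (2).

For the converse, take $h$ as in the proof of Theorem B. Choose an invertible self-adjoint differential operator $D$ of positive even order whose principal symbol is uniformly close to $2h-1$ on $S$. The symbol of $\Pi_+$ then has class $p_![\mathcal E]$. By Theorem 5.2(3),
$$\bar\eta(D)=\operatorname{TR}\Pi_+\equiv\pm\operatorname{ind}(\partial[\mathcal E]\cdot\lambda_M)\pmod{\mathbb Z}.$$
By (3.1), this takes every value in $r(M)^{-1}\mathbb Z/\mathbb Z$.

Finally, take $A=B=D$, with all three cuts equal to $\pi/2$. The loop in Proposition 2.2 is $U_t=e^{-2\pi it(1-\Pi_+)}$. Hence $F=e^{-2\pi i\operatorname{TR}\Pi_+}$, and every $r(M)$-th root of unity occurs. ∎

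## 7. Remarks

**The square in Theorem A is necessary.** In the sign example above, $A_0-B_0$ is smoothing. Yet the anomalies of $(A_0,A_0)$ and $(A_0,B_0)$ are $1$ and $-1$. So even complete symbols do not determine $F$ itself. Proposition 2.2 gives $F$, including its sign, in terms of operators.

**A correction to [B].** Corollary 5.3 of [B] asserts $F=\pm1$ when the principal symbols commute and that of $A$ is self-adjoint, with $\theta_C=\theta_A+\theta_B$ if $0<\theta_A<\pi$. In our first-order examples we may take $\theta_A=\theta_B=\theta/2$ and $\theta_C=\theta$ without changing $F$. So that corollary fails on every non-orientable manifold. The path of angles used in its proof need not consist of principal angles. Theorem B(1) proves the corollary on orientable manifolds whenever the three determinants are defined. Theorem 5.1 of [B] is unaffected.

**The Kontsevich–Vishik determinant.** Consider $\exp\int_0^1\operatorname{TR}(\dot U_tU_t^{-1})\,dt$ for paths of invertible odd-class operators of order $0$ with $U_0=1$. By Theorem 5.2(1) and the converse in Theorem C, this quantity depends only on $U_1$, for every bundle, if and only if $M$ is orientable.

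## References

[APS] M. Atiyah, V. Patodi, I. Singer, *Spectral asymmetry and Riemannian geometry III*, Math. Proc. Cambridge Philos. Soc. 79 (1976), 71–99.

[AS] M. Atiyah, I. Singer, *The index of elliptic operators IV*, Ann. of Math. 93 (1971), 119–138.

[At1] M. Atiyah, *K-theory*, Benjamin, 1967.

[At2] M. Atiyah, *Bott periodicity and the index of elliptic operators*, Quart. J. Math. Oxford 19 (1968), 113–140.

[B] M. Braverman, *Symmetrized trace and symmetrized determinant of odd class pseudo-differential operators*, arXiv:math-ph/0702060. Statements and numbering refer to the arXiv text.

[G] P. Gilkey, *The eta invariant of even order operators*, Lecture Notes in Math. 1410 (1989), 202–211.

[Kar] M. Karoubi, *Equivariant K-theory of real vector spaces and real projective spaces*, Topology Appl. 122 (2002), 531–546.

[Kas] G. Kasparov, *The operator K-functor and extensions of C\*-algebras*, Math. USSR Izv. 16 (1981), 513–572.

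[KV1] M. Kontsevich, S. Vishik, *Determinants of elliptic pseudo-differential operators*, arXiv:hep-th/9404046.

[KV2] M. Kontsevich, S. Vishik, *Geometry of determinants of elliptic operators*, Progr. Math. 131 (1995), 173–197; arXiv:hep-th/9406140.

[O] K. Okikiolu, *The multiplicative anomaly for determinants of elliptic operators*, Duke Math. J. 79 (1995), 723–750.

[OP] M.-F. Ouedraogo, S. Paycha, *The multiplicative anomaly for determinants revisited; locality*, arXiv:math-ph/0701076.

[Pa] S. Paycha, *The noncommutative residue and canonical trace in the light of Stokes' and continuity properties*, arXiv:0706.2552.

[SS] A. Savin, B. Sternin, *The eta-invariant and Pontryagin duality in K-theory*, arXiv:math/0006046.

[SSS] A. Savin, B.-W. Schulze, B. Sternin, *Elliptic operators in subspaces and the eta invariant*, arXiv:math/9907047.
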